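\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tro}{\mathcal{L}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\si}{\mathcal{K}}
\newcommand{\prj}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ti}{\mathscr{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\AD}{\mathrm{AD}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}

\title[Galerkin convergence via Bernstein's inequality]{Convergence of spectral Galerkin methods for transfer operators via Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wormell proved that Fourier and Chebyshev Galerkin approximations of the transfer operator of a full-branch expanding map, and of the associated solution operator, converge in bounded variation at rates set by the smoothness of the map. We give a short, self-contained proof that estimates no matrix entries and no oscillatory integrals. Bernstein's inequality and the product rule yield a recursion for the truncation error itself, and this one recursion handles both differentiable and analytic maps. It also improves the algebraic rate by a factor of $\sqrt N$, which makes the exponent optimal.
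\end{abstract}

\maketitle

\section{Introduction}

The long-time statistics of an expanding map $f$ of a circle or an interval $\Lambda$ are governed by its transfer operator. If $f$ has full branches with inverses $v_\iota$, $\iota\in I$, this operator is
\[ \tro\phi=\sum_{\iota\in I}|v_\iota'|\,\phi\circ v_\iota . \]
To compute with $\tro$ one may compress it to the trigonometric or algebraic polynomials of degree at most $N$. Following work of Baladi and Holschneider \cite{BH} in wavelet bases, Wormell \cite[Theorem 2]{W} bounded the resulting errors in the bounded variation norm. They are $O(N^{3/2-r})$ when the distortion $\log|v_\iota'|$ has $r$ bounded derivatives, and exponentially small when it is analytic.

The proof in \cite{W} goes through the infinite matrix of $\tro$. Its entries are oscillatory integrals, estimated by repeated integration by parts for differentiable maps and by a contour shift for analytic ones. They are then summed, and the matrix norms are converted to $BV$ norms. Interval maps also require formulae for all derivatives of $\arccos\circ\, v_\iota\circ\cos$, and a study of how the hypotheses behave under iteration.

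The closest later work that we know of concerns analytic maps. Bandtlow and Slipantschuk \cite{BS} prove exponential convergence of Lagrange interpolation schemes by factorising $\tro$ through spaces of holomorphic functions. On an interval they assume that the branches send an ellipse into a smaller confocal one. Holomorphic function spaces are also the setting of \cite{SBJ,W23,BNT}. These arguments do not apply to finitely differentiable maps.

Our approach is to bound the truncation error in terms of itself. Let $\psi$ be a trigonometric polynomial of degree $N$, let $\nu$ be a contraction, and consider the part of $a\cdot\psi\circ\nu$ with frequencies above $N$. Differentiation enlarges this part by a factor of at least $N$. By Bernstein's inequality, it enlarges $\psi$ by a factor of at most $N$. The two factors cancel. Up to a lower-order term, the error for the weight $a$ is therefore at most the error for the smaller weight $a\nu'$, and we can sum a geometric series. Doing this $r$ times gives the algebraic rate, and doing it a number of times proportional to $N$ gives the exponential rate.

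This proves the whole of Wormell's theorem, including maps with infinitely many branches and the case $r=1$ (the argument written in \cite{W} takes $r\ge2$). It gives the rate $N^{1-r}$ in place of $N^{3/2-r}$, and confirms a conjecture of \cite{W} on H\"older circle maps. It does not give the entrywise bounds used in the validated algorithm of \cite{W}, and we do not optimise the exponential rate.

The supporting steps use known ideas, although we prove them all. From \cite{W} we take the solution operator, the reduction to the truncation error, and the cosine substitution with its two cases at each endpoint. The spectral gap is classical \cite{LY,R}; our proof of it combines two inequalities in a weighted norm, in the manner of Hairer and Mattingly \cite{HM}.

Section \ref{s:setup} gives the hypotheses and the theorems, and Section \ref{s:proofs} the proofs. The cosine substitution is carried out in Appendix \ref{a:lift}.

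\section{Set-up and main theorems}\label{s:setup}

\subsection{Systems under consideration}

The hypotheses are those of \cite{W}, written in terms of inverse branches.

\subsubsection{Classes of maps}

The class $U_P$ consists of the $C^2$ maps $f$ of $\Lambda=\R/2\pi\Z$ with $|f'|\ge\mu^{-1}$ for some $\mu\in(0,1)$. We let $\beta=|\deg f|$, let $v:\R\to\R$ be the inverse of a lift of $f$, and put $v_\iota(x)=v(x+2\pi\iota)$ for $\iota\in I=\{0,\dots,\beta-1\}$.

For a map $f$ in the class $U_{NP}$, the domain $\Lambda=[-1,1]$ is covered up to a null set by disjoint open intervals $\Oc_\iota$, indexed by a finite or countable set $I$. The inverse of $f|_{\Oc_\iota}$ extends to a $C^2$ diffeomorphism $v_\iota:\Lambda\to\overline{\Oc_\iota}$, and $\sup_{\iota,x}|v_\iota''/v_\iota'|<\infty$. Moreover there are $\mu\in(0,1)$ and $\Xi<\infty$ for which the C-expansion and partition spacing conditions hold:
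\begin{gather}
\sqrt{1-x^2}\,|v_\iota'(x)|\le\mu\sqrt{1-v_\iota(x)^2}\qquad(x\in\Lambda,\ \iota\in I),\tag{CE}\label{CE}\\
|\Oc_\iota|\le\Xi\, d(\Oc_\iota,\partial\Lambda)\qquad\text{whenever }d(\Oc_\iota,\partial\Lambda)>0.\tag{P}\label{P}
\end{gather}

\subsubsection{Distortion conditions}

For an integer $r\ge1$, condition $(\DD_r)$ asks that the $v_\iota$ be $C^{r+1}$ with
\[ C_n:=\sup_{\iota\in I,\,x\in\Lambda}\big|v_\iota^{(n+1)}(x)/v_\iota'(x)\big|<\infty,\qquad n=1,\dots,r. \]
For $\delta>0$, condition $(\AD_\delta)$ asks that the $v_\iota'$ extend holomorphically, with $|v_\iota''/v_\iota'|\le C_{1,\delta}$ uniformly in $\iota$, to the strip $|\Im z|\le\delta$ for circle maps, or to the image of this strip under $\cos$ (a Bernstein ellipse) for interval maps. The corresponding classes of rate functions are
\begin{align*}
\kappa(\DD_r)&=\{x\mapsto C(1+x)^{-r}:C>0\},\\
\kappa(\AD_\delta)&=\{x\mapsto Ce^{-\zeta x}:C>0,\ 0<\zeta\le\delta\}.
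\end{align*}

\subsection{Main results}

We use the norm $\|\phi\|_{BV}=\|\phi\|_1+\Var\phi$; an equivalent norm would change only constants. Operator norms are taken with respect to it.

Let $E_N$ be the space of polynomials of degree at most $N$, trigonometric on the circle and algebraic on the interval. Let $\prj_N$ be the projection onto $E_N$ that truncates the Fourier or Chebyshev series. Write $\ti\phi=\int_\Lambda\phi\,dx$, fix a polynomial $u$ with $\ti u=1$, and for $N\ge\deg u$ put
\[ \si=\id-\tro+u\ti,\qquad \tro_N=\prj_N\tro|_{E_N},\qquad \si_N=\id-\tro_N+u\ti|_{E_N}. \]
The solution operators are $\sch=\si^{-1}$ and $\sch_N=\si_N^{-1}$. The first of them exists by the following form of the spectral gap.

\begin{theorem}\label{t:solution}
For $f$ in $U_P$ or $U_{NP}$, the operator $\si$ is bounded on $BV$ and has a bounded inverse.
\end{theorem}

The function $\rho=\sch u$ is the invariant density, and $\sch=\sum_{n\ge0}\tro^n$ on $\ker\ti$. The main theorem controls the approximation of both.

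\begin{theorem}[Wormell]\label{t:main}
Let $f$ belong to $U_P$ or $U_{NP}$ and satisfy $(\mathrm D)$, which is one of $(\DD_r)$ and $(\AD_\delta)$. There are $K,\bar K\in\kappa(\mathrm D)$ such that, once $N$ is large enough, $\sch_N$ exists and every non-zero $\phi\in E_N$ obeys
\begin{align*}
\|\tro_N\phi-\tro\phi\|_{BV}&<N\sqrt N\,K(N)\,\|\phi\|_{BV},\\
\|\sch_N\phi-\sch\phi\|_{BV}&<N\sqrt N\,\bar K(N)\,\|\phi\|_{BV}.
\end{align*}
\end{theorem}

We deduce it from a sharper bound on the truncation error
\[ \E_N=(\id-\prj_N)\tro|_{E_N}:E_N\to BV. \]

\begin{theorem}\label{t:error}
For $f$ in $U_P$ or $U_{NP}$ we have $\|\E_N\|\to0$. Under $(\DD_r)$, $\|\E_N\|=O(N^{1-r})$. Under $(\AD_\delta)$, $\|\E_N\|=O(e^{-\zeta N})$ for some $\zeta\in(0,\delta]$.
\end{theorem}

\section{Proofs of results}\label{s:proofs}

We first dispose of Theorem \ref{t:solution}. The main step is Lemma \ref{l:key}, which bounds the truncation error of a single branch. Summing over branches gives Theorem \ref{t:error}, and Theorem \ref{t:main} follows by perturbation.

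\begin{proof}[Proof of Theorem \ref{t:solution}]
A circle map becomes a full-branch interval map when cut at a fixed point, so we treat the two classes together. For $w\in I^n$ let $v_w$ be the corresponding inverse branch of $f^n$, and let $\ell_w$ be the length of $J_w=v_w(\Lambda)$. The $J_w$ tile $\Lambda$ up to a null set, and $\ell_w\le\tau_n:=2\pi\mu^n$. For $U_{NP}$ this holds because \eqref{CE} makes each $\arccos\circ\, v_\iota\circ\cos$ a $\mu$-Lipschitz map of $[0,\pi]$.

By the chain rule, $\Var\log|v_w'|\le C_1\sum_{k\ge0}\tau_k$. Since $\int|v_w'|=\ell_w$, there is $B\ge1$, independent of $n$ and $w$, with
\begin{equation}\label{e:dist}
B^{-1}\ell_w\le|v_w'|\le B\ell_w,\qquad \Var|v_w'|\le B\ell_w .
\end{equation}
As $\sup_{J_w}|\phi|\le\Var_{J_w}\phi+\ell_w^{-1}\int_{J_w}|\phi|$, we obtain
\begin{equation}\label{e:LY}
\Var\tro^n\phi\le\sum_wB\ell_w\Big(\Var_{J_w}\phi+\sup_{J_w}|\phi|\Big)\le2B\tau_n\Var\phi+B\|\phi\|_1 .
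\end{equation}
Also $\|\tro\phi\|_1\le\|\phi\|_1$ and $\ti\tro=\ti$. So $\tro$ is bounded on $BV$ and preserves $\ker\ti$.

For $\phi\in\ker\ti$ we may write
\[ \tro^n\phi(x)=\sum_w\Big(|v_w'(x)|-\frac{\ell_w}{B}\Big)\phi(v_wx)+\frac1B\sum_w\int_{J_w}\big(\phi(v_wx)-\phi(y)\big)\,dy . \]
The coefficients in the first sum lie between $0$ and $(1-B^{-2})|v_w'(x)|$, and the second sum is at most $\tau_n\Var\phi$ in modulus. Hence
\begin{equation}\label{e:doeblin}
\|\tro^n\phi\|_1\le(1-B^{-2})\|\phi\|_1+|\Lambda|\tau_n\Var\phi .
\end{equation}
For large $n$, \eqref{e:LY} and \eqref{e:doeblin} show that $\tro^n$ contracts the norm $\|\phi\|_1+(2B^3)^{-1}\Var\phi$ on $\ker\ti$ by the factor $1-\frac12B^{-2}$. Thus $\si$, which equals $\id-\tro$ on $\ker\ti$, is boundedly invertible there. Since $\ti\si=\ti$, it acts as the identity on the one-dimensional quotient $BV/\ker\ti$, and the theorem follows.
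\end{proof}

We now come to the main step. It uses Bernstein's inequality \cite[Chapter X, \S3]{Z}: a trigonometric polynomial $\psi=\sum_{|k|\le N}c_ke^{ik\theta}$ satisfies $\|\psi'\|_\infty\le N\|\psi\|_\infty$.

Fix a period $T>0$. Let $\|\cdot\|_2$ be the norm of $L^2(\R/T\Z)$, and let $\Q_N$ be the orthogonal projection that deletes the modes $e^{i\xi\theta}$ with $|\xi|\le N$. We normalise the measure so that $\|1\|_2=1$. Given a $C^2$ function $\nu:\R\to\R$ such that $e^{i\nu}$ is $T$-periodic, define seminorms on $T$-periodic weights $a$ by
\[ [a]_0=\sup_\psi\|\Q_N(a\cdot\psi\circ\nu)\|_2,\qquad [a]_1=\sup_\psi\|\Q_N(a\cdot\psi\circ\nu)'\|_2 . \]
Here $\psi$ runs over the trigonometric polynomials of degree at most $N$ with $\|\psi\|_\infty\le1$, and $a$ is continuous for $[a]_0$ and $C^1$ for $[a]_1$. We measure smoothness with the usual majorant norms: for a fixed $\varepsilon>0$,
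\[ \|a\|_{(s)}=\sum_{m=0}^s\frac{\varepsilon^m}{m!}\|a^{(m)}\|_\infty . \]
They increase with $s$. Leibniz's rule and a shift of index give, respectively,
\begin{equation}\label{e:norms}
\|ab\|_{(s)}\le\|a\|_{(s)}\|b\|_{(s)},\qquad\|a'\|_{(s-1)}\le\frac s\varepsilon\|a\|_{(s)} .
\end{equation}

\begin{lemma}\label{l:key}
Let $s\ge1$, let $a$ and $\nu'$ be $C^s$, and suppose $\|\nu'\|_{(s)}\le p<1$. With $c=\varepsilon(1-p)$,
\begin{equation}\label{e:key}
[a]_0\le\frac{[a]_1}{N}\le\frac{s!}{(cN)^s}\|a\|_{(s)} .
\end{equation}
Furthermore $[a]_1\to0$ as $N\to\infty$, even when $s=1$.
\end{lemma}

\begin{proof}
Parseval's identity gives $N[a]_0\le[a]_1$. We have
\[ (a\cdot\psi\circ\nu)'=a'\cdot\psi\circ\nu+Na\nu'\cdot(\psi'/N)\circ\nu, \]
and by Bernstein's inequality $\psi'/N$ is again allowed in the suprema. Therefore
\[ [a]_1\le[a']_0+N[a\nu']_0\le[a']_0+[a\nu']_1 . \]
We iterate this with $N$ fixed. The weights $a(\nu')^n$ tend to zero in $C^1$, so the remainder $[a(\nu')^n]_1$ tends to zero, and
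\begin{equation}\label{e:series}
[a]_1\le\sum_{n=0}^\infty\big[\big(a(\nu')^n\big)'\big]_0 .
\end{equation}

Now we induct on $s$. The bound $[b]_0\le(s-1)!\,(cN)^{1-s}\|b\|_{(s-1)}$ is trivial for $s=1$, and is the inductive hypothesis for $s>1$. Inserting it into \eqref{e:series} and using \eqref{e:norms},
\[ [a]_1\le\frac{(s-1)!}{(cN)^{s-1}}\sum_{n=0}^\infty\frac s\varepsilon\,p^n\|a\|_{(s)}=N\frac{s!}{(cN)^s}\|a\|_{(s)} . \]

For the last claim, note that $[b]_0\le\|b-\tilde b\|_\infty+(cN)^{-1}\|\tilde b\|_{(1)}$ for any $\tilde b\in C^1$. So $[b]_0\to0$ for every continuous $b$. The $n$th term of \eqref{e:series} thus tends to zero. It is at most $\varepsilon^{-1}p^n\|a\|_{(1)}$, so dominated convergence applies.
\end{proof}

To apply the lemma we write $\tro$ in an angular variable. Let $\chi:\R\to\Lambda$ be the quotient map for the circle and $\chi=\cos$ for the interval. When working under $(\DD_r)$, call a family of functions on $\R$ or on $[-1,1]$ \emph{regular} if it is bounded in $C^r$. Under $(\AD_\delta)$, call it regular if its members extend holomorphically, with a common bound, to all points within a common positive distance of their domain.

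\begin{lemma}\label{l:lift}
Let $f$ be as in Theorem \ref{t:main}. Then
\begin{equation}\label{e:lift}
(\tro\phi)\circ\chi=\sum_{\iota\in I}\ell_\iota\,h_\iota\cdot(\phi\circ\chi)\circ\nu_\iota ,
\end{equation}
where the numbers $\ell_\iota>0$ are summable, $|\nu_\iota'|\le\mu$, the real-valued families $(h_\iota)$ and $(\nu_\iota')$ are regular, and all $h_\iota$ and $e^{i\nu_\iota}$ share a period $T$ which is a multiple of $2\pi$.
\end{lemma}

For circle maps this is immediate: take $\nu_\iota=v_\iota$, $h_\iota=|v_\iota'|$, $\ell_\iota=1$ and $T=2\pi\beta$. Interval maps are treated in Appendix \ref{a:lift}.

\begin{proof}[Proof of Theorem \ref{t:error}]
Every map in the two classes satisfies $(\DD_1)$, so we may assume a distortion condition. Call an order of differentiation admissible if it is at most $r$ under $(\DD_r)$; under $(\AD_\delta)$ all orders are admissible. By regularity, and Cauchy's estimates in the analytic case, there is $M$ such that the $m$th derivatives of all $h_\iota$ and $\nu_\iota'$ are bounded by $M^{m+1}m!$ for every admissible $m$. Fix $p\in(\mu,1)$. A single small $\varepsilon$ then gives
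\[ \|\nu_\iota'\|_{(s)}\le\mu+M\sum_{m\ge1}(\varepsilon M)^m\le p,\qquad\|h_\iota\|_{(s)}\le2M \]
for all $\iota$ and all admissible $s$. Below, $C$ denotes constants independent of $N$ and $s$.

Let $\phi\in E_N$. Then $\phi\circ\chi$ is a trigonometric polynomial of degree at most $N$, bounded by $C\|\phi\|_{BV}$, and \eqref{e:lift} converges in $C^1$. Composition with $\cos$ turns Chebyshev series into Fourier series, so for both classes
\[ F:=(\E_N\phi)\circ\chi=\Q_N\big((\tro\phi)\circ\chi\big). \]
This function is $2\pi$-periodic with mean zero. Both the supremum and the variation of $\E_N\phi$ are therefore at most $\int_0^{2\pi}|F'|\le2\pi\|F'\|_2$. Applying Lemma \ref{l:key} to each term of \eqref{e:lift}, with $\nu=\nu_\iota$, we find
\begin{equation}\label{e:master}
\|\E_N\|\le C\sum_{\iota\in I}\ell_\iota[h_\iota]_1\le CN\frac{s!}{(cN)^s}
\end{equation}
for every admissible $s\ge1$.

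Under $(\DD_r)$ take $s=r$. Under $(\AD_\delta)$ take $s=\lfloor cN/e\rfloor$, so that
\[ \frac{s!}{(cN)^s}\le\Big(\frac s{cN}\Big)^s\le e^{-s}\le e^{1-cN/e}; \]
then any positive $\zeta<\min\{c/e,\delta\}$ will do. Finally, Lemma \ref{l:key} with $s=1$ shows that the $[h_\iota]_1$ are uniformly bounded and that each tends to zero. Dominated convergence in \eqref{e:master} gives $\|\E_N\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
On $E_N$ we have $\tro-\tro_N=\E_N$ and $\si_N=\si+\E_N$. If $\psi\in E_N$ and $\phi=\si_N\psi$, applying $\sch$ gives
\[ \psi-\sch\phi=-\sch\E_N\psi . \]
For large $N$, Theorems \ref{t:solution} and \ref{t:error} give $\|\sch\|\|\E_N\|\le\frac12$, and hence $\|\psi\|_{BV}\le2\|\sch\|\|\phi\|_{BV}$. So $\si_N$ is injective, and thus invertible, on the finite-dimensional space $E_N$. The same identity now yields
\begin{equation}\label{e:final}
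\|\sch_N\phi-\sch\phi\|_{BV}\le2\|\sch\|^2\|\E_N\|\,\|\phi\|_{BV}\qquad(\phi\in E_N).
\end{equation}
Both inequalities follow from Theorem \ref{t:error}, since $N^{1-r}\le2^rN\sqrt N(1+N)^{-r}$ and $e^{-\zeta N}\le N\sqrt Ne^{-\zeta N}$.
\end{proof}

We close with two by-products, neither of which is needed above.

\begin{remark}
The exponent $1-r$ in Theorem \ref{t:error} is optimal. The circle map with
\[ v(x)=\frac x2+\frac14\sum_{m\ge1}m^{-2}2^{-m(r+1)}\sin(2^mx) \]
lies in $U_P$, satisfies $(\DD_r)$, and has $\tro1=2v'$. For $N=2^m-1$, integrating $(\E_N1)'$ against $\sin(2^mx)$ gives $\Var\E_N1\ge\frac\pi2m^{-2}2^{m(1-r)}$.
\end{remark}

\begin{remark}
Let $f\in U_P$ be $C^{r+1+\alpha}$, with $r\ge1$ and $0<\alpha<1$. It is conjectured in \cite[Section 4.2]{W} that $\|\sch_Nu-\rho\|_{BV}=O(N^{1-r-\alpha}\log N)$. This holds without the logarithm. Indeed, let $\tilde b$ at the end of the proof of Lemma \ref{l:key} be a mollification of $b$ at scale $1/N$. Then $[b]_0\le CN^{-\alpha}\|b\|_{C^\alpha}$. By Leibniz's rule $\|(\nu')^n\|_{C^{r+\alpha}}\le C(1+n)^{r+1}\mu^n$, which is summable. So $r$ applications of \eqref{e:series} and $N[a]_0\le[a]_1$ give $[a]_1\le CN^{1-r-\alpha}\|a\|_{C^{r+\alpha}}$. The claim follows from the first inequality of \eqref{e:master} and from \eqref{e:final}.
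\end{remark}

\appendix
\section{Proof of Lemma \ref{l:lift} for interval maps}\label{a:lift}

Regularity of families is preserved by products and by composition with $\cos$. It is also preserved by the powers $\pm\frac12$, provided that the members have a common positive lower bound on their real domain. For $C^r$ bounds these facts are the product and chain rules. In the analytic case one shrinks the neighbourhood, using Cauchy's estimate to keep real parts bounded below.

Put $\ell_\iota=|\Oc_\iota|$, $g_\iota=|v_\iota'|/\ell_\iota$, $h_\iota=g_\iota\circ\cos$ and $T=4\pi$. By \eqref{e:dist}, $B^{-1}\le g_\iota\le B$. The family $(g_\iota)$ is regular: under $(\DD_r)$ we have $|g_\iota^{(n)}|\le C_nB$, and under $(\AD_\delta)$ we have $|g_\iota(z)|\le Be^{C_{1,\delta}|z|}$ on the ellipse. So $(h_\iota)$ is regular. To obtain \eqref{e:lift} it remains to solve
\[ \cos\nu_\iota=v_\iota\circ\cos \]
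with $\nu_\iota$ as in the lemma. We drop the index $\iota$, over which all families range. Replacing $v$ by $-v$ and $\nu$ by $\nu+\pi$ affects neither $g$ nor the inequalities \eqref{CE} and \eqref{P}, so we may take $v$ increasing.

We need a smooth choice of $\sin\nu$, and so we look for smooth square roots of $1\pm v\circ\cos$. For $\sigma=\pm1$ let $d_\sigma=1-\sigma v(\sigma)$, the distance from $\Oc$ to $\sigma$. Then
\begin{alignat*}{3}
1-\sigma v(x)&=\ell\,(1-\sigma x)\,G_\sigma(x),\quad& G_\sigma(x)&:=\int_0^1g(\sigma+t(x-\sigma))\,dt,\quad&&\text{if }d_\sigma=0,\\
1-\sigma v(x)&=d_\sigma G_\sigma(x),& G_\sigma(x)&:=1+\frac{\sigma\ell}{d_\sigma}\int_x^\sigma g(t)\,dt,&&\text{if }d_\sigma>0.
\end{alignat*}
The ratios $\ell/d_\sigma$ in the second line are bounded, because \eqref{P} applies to all but at most two branches. In both cases, therefore, the $G_\sigma$ are regular and at least $B^{-1}$.

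Let $q_+=\sqrt2\sin(\theta/2)$ and $q_-=\sqrt2\cos(\theta/2)$, so that $q_\sigma^2=1-\sigma\cos\theta$ and $q_+q_-=\sin\theta$. With $R_\sigma=(G_\sigma\circ\cos)^{1/2}$, define
\[ (s_\sigma,y_\sigma)=\begin{cases}\big(\sqrt\ell\,q_\sigma R_\sigma,\ 1/R_\sigma\big),&d_\sigma=0,\\[2pt]
\big(\sqrt{d_\sigma}\,R_\sigma,\ \sqrt{\ell/d_\sigma}\,q_\sigma/R_\sigma\big),&d_\sigma>0.\end{cases} \]
These functions are $4\pi$-periodic and regular, $s_\sigma$ has no zeros outside $\pi\Z$, and
\[ s_\sigma^2=1-\sigma\,v\circ\cos,\qquad s_\sigma y_\sigma=\sqrt\ell\,q_\sigma . \]
The $4\pi$-periodic $C^1$ function $v\circ\cos+is_+s_-$ thus has modulus one, and equals $e^{i\nu}$ for some $C^1$ function $\nu:\R\to\R$. Differentiating its real part gives
\[ s_+s_-\,\nu'=v'(\cos\theta)\sin\theta=\ell\,h\,q_+q_-=s_+s_-\,h\,y_+y_- . \]
By \eqref{CE}, the second expression is at most $\mu|s_+s_-|$ in modulus. We cancel $s_+s_-$ outside $\pi\Z$ and extend by continuity. This shows that $|\nu'|\le\mu$, and that $\nu'=h\,y_+y_-$ is a product of regular families. \qed

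\end{document}
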